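\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bfR}{\mathbb{R}}
\newcommand{\bfC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Second Order Estimates on Hermitian Manifolds]
{A Short Proof of Second Order Estimates for Elliptic Equations with
Gradient Terms on Hermitian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
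We give a short, self-contained proof of the global second order estimate of
Guan and Nie for concave elliptic equations with gradient terms on compact
Hermitian manifolds. The equation is replaced by a supporting linear
inequality, which we differentiate along a rotating unitary frame. The third and
fourth derivatives of the solution then cancel. The argument bounds the full
real Hessian, and shows that the hypothesis involving the rank of the tangent
cone at infinity can be omitted.

{\em Mathematical Subject Classification (MSC2020):} 35B45, 35J60, 53C55, 58J05.

{\em Keywords:} Second order estimates; gradient terms; Hermitian manifolds;
subsolutions; unitary frames.
\end{abstract}

\maketitle

\section{Introduction}

On a compact connected Hermitian manifold $(M^n,\omega)$, $n\geq 2$, we study
the equation
\begin{equation}\label{eq}
f(\lambda(\chi_u))=\psi(z),\qquad \chi_u=\ddb u+\chi(z,du).
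\end{equation}
Here $\chi(z,p)$ is a real $(1,1)$ form depending smoothly on $z\in M$ and
$p\in T_z^*M$, and $\lambda(\chi_u)$ is the vector of eigenvalues of $\chi_u$
relative to $\omega$.

The setting is that of Caffarelli-Nirenberg-Spruck~\cite{CNS}. The function $f$
is smooth and symmetric on an open symmetric convex cone
$\Gamma\subsetneq\bfR^n$, with vertex $0$, which contains the positive cone
$\Gamma_n$. We always assume
\begin{equation}\label{struct}
f_i=\frac{\partial f}{\partial\lambda_i}>0,\qquad f \text{ is concave in }\Gamma,
\end{equation}
\begin{equation}\label{nondeg}
\sup_{\lambda_0\in\partial\Gamma}\limsup_{\lambda\to\lambda_0}f(\lambda)
<\psi<\sup_\Gamma f .
\end{equation}
A function $u$ is {\em admissible} if $\lambda(\chi_u)\in\Gamma$ everywhere.

When $\chi$ is independent of $du$, bounds for $\partial\bar\partial u$ were
obtained by Hou-Ma-Wu~\cite{HMW} for Hessian equations and by
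Sz\'ekelyhidi~\cite{Sz} for general $f$; see \cite{GS,HZZ} for recent
developments. Gradient terms bring in the derivatives $u_{ij}$, which
$\partial\bar\partial u$ does not control. In their solution of Gauduchon's
conjecture, Sz\'ekelyhidi-Tosatti-Weinkove~\cite{STW} dealt with this through a
skew-symmetry of the gradient term. Guan-Nie~\cite{GN} allowed $\chi$ to be
concave in $du$, as in the Riemannian work of Guan-Jiao~\cite{GJ}, under a
further condition tied to the rank of the tangent cone at infinity of
$\{f>\psi\}$. Their global estimate \cite[Theorems 2.9 and 2.14]{GN} is the
subject of this paper.

Another line of work estimates the largest eigenvalue of the real Hessian. This
was done for Monge-Amp\`ere equations by Chu-Tosatti-Weinkove~\cite{CTW} and
Tosatti-Weinkove~\cite{TW21}, and for general $f$ by Chu-McCleerey~\cite{CM} and
Chu-Huang-Zhang~\cite{CHZ}. The result closest to ours is due to
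Huang-Zhang~\cite{HZ}. They proved Theorem~\ref{main} below, also on almost
Hermitian manifolds, when $\chi$ is affine in $du$ and $f$ satisfies one more
condition. In both approaches the main labor is to dominate a negative third
order term by positive ones, which come from the second derivatives of the
operator and of the largest eigenvalue.

We also work with the real Hessian, but there is no third order term to
estimate. By concavity, a certain linear expression in $\chi_u$ has a minimum on
the unitary frame bundle. We differentiate it along a rotating frame, and
differentiate the test function along a matching vector field. For every
rotation, the two results contain the same third and fourth derivatives of $u$.
One explicit rotation turns the remaining critical terms into a small perfect
square. We never differentiate an eigenvalue or use second derivatives of $f$,
and no splitting into cases or index sets is needed. The only outside
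ingredients are the Ricci identities and Schur's theorem on the diagonal of a
Hermitian matrix.

The use of infinitesimal rotations comes from Krylov's work on Bellman equations
in Euclidean domains~\cite{Kr90,Kr04}; see Ivochkina-Trudinger-Wang~\cite{ITW}
and, for the skew-Hermitian version, Dinew-Sroka~\cite{DS}. The exponential
weight in our test function is the one used in \cite{STW,CTW}.

As in \cite{GN}, there is an application to the equation
\begin{equation}\label{gaud}
\begin{gathered}
\det\Phi_u=e^{\varphi+b}\det(\omega^{n-1}),\\
\Phi_u=\omega_0^{n-1}+\ddb u\wedge\omega^{n-2}
 +c\,\mathrm{Re}\{\sqrt{-1}\,\partial u\wedge\bar\partial\omega^{n-2}\}>0,
\end{gathered}
\end{equation}
where $\omega_0$ is a Hermitian metric, $\varphi\in C^2(M)$ and $b,c\in\bfR$.
Tosatti-Weinkove~\cite{TW19} reduced Gauduchon's conjecture to the following
estimate, which was first proved in \cite{STW}.

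\begin{corollary}\label{cor}
Every solution $u\in C^4(M)$ of \eqref{gaud} satisfies
\[ \max_M|\partial\bar\partial u|\leq C\big(1+\max_M|\nabla u|^2\big), \]
where $C$ depends only on $\osc_M u$ and on $M,\omega,\omega_0,\varphi,c$.
\end{corollary}

We state the results in Section~\ref{sR} and prove two elementary lemmas on
subsolutions in Section~\ref{sP}. The estimates are derived in
Section~\ref{sC}, and Corollary~\ref{cor} in Section~\ref{sG}.

\section{Notations and Main Results}\label{sR}

Let $J$ be the complex structure, $g=\langle\cdot,\cdot\rangle=\omega(\cdot,J\cdot)$
the Riemannian metric, and $\nabla$ its {\em Levi-Civita} connection. We write
\[ H=\nabla^2u,\qquad K=1+\sup|\nabla u|^2, \]
and view $H$ both as a bilinear form and as an endomorphism. Define a symmetric,
$J$-invariant bilinear form $\kappa=\kappa(z,p)$ by
\[ \kappa(X,X)=\chi(z,p)(X,JX)+\tfrac12\,p\big((\nabla_{JX}J)X-(\nabla_XJ)JX\big). \]
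Since $\ddb u=-\frac12 d(du\circ J)$, we have
\begin{equation}\label{U}
\chi_u(X,JX)=\tfrac12\big(U(X,X)+U(JX,JX)\big),\qquad U=H+\kappa(z,du).
\end{equation}

Along a unit speed geodesic $\gamma(t)$ we always identify tangent spaces by
$\nabla$-parallel transport, so that $\kappa$ becomes a function of $(t,p)$. Let
$C_\chi$ be a constant such that, along all such geodesics and for $|p|^2\leq K$,
\begin{equation}\label{growth}
|\kappa|+|\kappa_t|+|\kappa_{tt}|\leq C_\chi\sqrt K,\qquad
|\kappa_p|+|\kappa_{tp}|\leq C_\chi .
\end{equation}
By compactness, $C_\chi$ can be chosen in terms of $\chi$, $\omega$ and an upper
bound for $K$. If $\chi$ is affine in $p$, it can be chosen independent of $K$.

For the global estimate, our only assumption on the gradient term is that
\begin{equation}\label{conc}
p\mapsto\chi(z,p)(X,JX)\ \text{ is concave for all } z\in M,\ X\in T_zM.
\end{equation}
The same then holds for $\kappa(z,p)(X,X)$.

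Let $\sigma$ be a value of $\psi$ and put
$\Gamma^\sigma=\{\lambda\in\Gamma:f(\lambda)>\sigma\}$. By \eqref{nondeg} this
set is nonempty and its boundary lies in $\Gamma$. Its {\em tangent cone at
infinity}~\cite{Guan14} is the set $\cC^+_\sigma$ of all $\mu\in\bfR^n$ for which
\[ S^\sigma_\mu=\{\lambda\in\partial\Gamma^\sigma:
   Df(\lambda)\cdot(\mu-\lambda)\leq0\} \]
is compact. The supporting hyperplanes of $\cC_\sigma^+$ with normal in
$\partial\Gamma_n$ cut out the region
\[ \widetilde\cC^+_\sigma=\Big\{\mu\in\bfR^n:\
 \nu\cdot\mu>\inf_{x\in\cC^+_\sigma}\nu\cdot x
 \ \text{ for all unit }\nu\in\partial\Gamma_n\Big\}. \]
(Asymptotic hyperplanes count as supporting, as they do in the proof of
\cite[Theorem 3.1]{GN}.)

\begin{theorem}\label{GNthm}
Assume \eqref{struct}, \eqref{nondeg}, \eqref{conc} and $\psi\in C^2(M)$.
Suppose that some $\ul u\in C^2(M)$ satisfies
\begin{equation}\label{cone}
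\lambda(\chi_{\ul u}(z))\in\cC^+_{\psi(z)}\cup\widetilde\cC^+_{\psi(z)}
\quad\text{for all }z\in M.
\end{equation}
Then every admissible solution $u\in C^4(M)$ of \eqref{eq} satisfies
\[ \max_M\big(|\partial\bar\partial u|+|\nabla^2u|\big)\leq C_1, \]
where $C_1$ depends only on $|\nabla u|_{C^0(M)}$ and on
$M,\omega,f,\chi,\psi,\ul u$.
\end{theorem}

\begin{remark}
Theorem~\ref{GNthm} contains Theorems 2.9 and 2.14 of \cite{GN}. Their
conclusion is $|\partial\bar\partial u|\leq C_1e^{C_2(u-\inf u)}$, with the same
dependence of $C_1$, and we obtain it with $C_2=0$. Both theorems also assume,
in the notation of that paper, that
\[ \Big|\sum f_i\chi_{i\bar i\bar1,\zeta_\alpha}\Big|
 +\sum f_i|\chi_{i\bar1,\zeta_\alpha}|^2\leq C\lambda_1f_\alpha
 \quad\text{for }\alpha\leq n-r_0, \]
where $r_0$ is the least rank of the cones $\cC^+_{\psi(z)}$. The second theorem
assumes $\sum f_i\geq c_0>0$ as well. We need neither condition.
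\end{remark}

We deduce Theorem~\ref{GNthm} from a version which records the dependence on the
gradient. Let $\be_1,\dots,\be_n$ be the standard basis of $\bfR^n$ and
$\one=\sum\be_i$. Following \cite{Sz,STW}, we call $\ul u\in C^2(M)$ a
{\em $\cC$-subsolution} if, for every $z\in M$ and every $i$,
\begin{equation}\label{sub}
\lambda(\chi_{\ul u}(z))+t\be_i\in\Gamma^{\psi(z)}\quad\text{for large }t .
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{struct}, \eqref{nondeg}, \eqref{conc} and $\psi\in C^2(M)$, and
let $\ul u$ be a $\cC$-subsolution. Then every admissible solution $u\in C^4(M)$
of \eqref{eq} satisfies
\[ \max_M|\nabla^2u|\leq C\big(1+\max_M|\nabla u|^2\big), \]
where $C$ depends only on upper bounds for $\osc_Mu$ and $C_\chi$, and on
$M,\omega,f,\psi,\ul u,\chi_{\ul u}$.
\end{theorem}

The same computation yields an interior bound under a condition of
Ma-Trudinger-Wang type~\cite{MTW}. This is not used in the global estimate.

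\begin{proposition}\label{int}
Assume \eqref{struct}, \eqref{nondeg} and $\psi\in C^2(M)$. Suppose that for
some $c_0>0$ and all real covectors $q$,
\begin{equation}\label{mtw}
\chi_{pp}[q,q](X,JX)\leq-c_0|q|^2|X|^2\quad\text{whenever }q(X)=q(JX)=0 .
\end{equation}
If $u\in C^4(B_r)$ is an admissible solution of \eqref{eq} in a geodesic ball,
then $|\nabla^2u|\leq C$ in $B_{r/2}$, where $C$ depends only on $r$,
$\sup_{B_r}|\nabla u|$ and $M,\omega,f,\chi,\psi$.
\end{proposition}

\begin{remark}
The interior estimate \cite[Theorem 2.2]{GN} restricts only the mixed
derivatives $\chi_{i\bar j,\zeta_k\bar\zeta_l}$, where $\zeta=\partial u$. As
stated, its constant depends on $|\nabla u|_{C^1}$, which makes it an estimate
of Evans-Krylov type. Under that hypothesis a bound for $|\nabla u|_{C^0}$ would
not suffice, as an example of Heinz-Lewy type shows. On $\bfC^2$ let
\[ \omega=\sqrt{-1}\sum dz_k\wedge d\bar z_k,\qquad \chi=S\omega,\qquad
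   S=\sum(u_{x_k}^2-2u_{y_k}^2), \]
so that $S_{\zeta_k\bar\zeta_l}=-2\delta_{kl}$. For $0<\delta<1$ take
$u=\delta x_2+\int_0^{x_1}v$, where $v(0)=0$ and $v'=4(S^{-1}-S)$ with
$S=v^2+\delta^2$. Then $v$ exists on $\bfR$ with $S<1$, so $\nabla u$ is bounded
uniformly in $\delta$. The eigenvalues of $\chi_u$ are $S^{-1}$ and $S$, so
$\chi_u^2=\omega^2$. However, $u_{1\bar1}(0)=\delta^{-2}-\delta^2$.
\end{remark}

\section{The cones $\cC_\sigma^+$, $\widetilde\cC_\sigma^+$ and a subsolution
inequality}\label{sP}

Note that $\Gamma+\ol\Gamma_n\subset\Gamma$ and
$\Gamma^\sigma+\ol\Gamma_n\subset\Gamma^\sigma$. Also $\sum\lambda_i>0$ on
$\Gamma$. Otherwise, averaging over permutations and adding a nonnegative
multiple of $\one$ would give $0\in\Gamma$, and hence $\Gamma=\bfR^n$.

\begin{lemma}\label{ray}
Condition \eqref{cone} implies \eqref{sub}.
\end{lemma}

\begin{proof}
If \eqref{sub} fails for $\mu=\lambda(\chi_{\ul u}(z))$ and $\sigma=\psi(z)$,
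then the whole line $\mu+\bfR\be_i$ misses $\Gamma^\sigma$. We show that no
$\mu\in\bfR^n$ with this property lies in $\cC^+_\sigma$ or
$\widetilde\cC_\sigma^+$.

For each $t>0$ there is $s\geq0$ with
$\lambda=\mu+t\be_i+s\one\in\partial\Gamma^\sigma$. All components of
$\mu-\lambda$ are nonpositive, so $\lambda\in S_\mu^\sigma$. Thus $S_\mu^\sigma$
is unbounded and $\mu\notin\cC_\sigma^+$. In other words,
$\cC^+_\sigma\subset\Gamma^\sigma+\bfR\be_i$.

Next, separate the line from the open convex set $\Gamma^\sigma$. This gives a
unit vector $\nu$ with $\nu_i=0$ and $\nu\cdot x>\nu\cdot\mu$ for
$x\in\Gamma^\sigma$, and therefore for $x\in\cC_\sigma^+$. Since
$\Gamma^\sigma+\ol\Gamma_n\subset\Gamma^\sigma$, the components of $\nu$ are
nonnegative. So $\nu\in\partial\Gamma_n$ and $\mu\notin\widetilde\cC_\sigma^+$.
\end{proof}

A {\em unitary frame} is an orthonormal basis $e_1,\dots,e_{2n}$ of $T_zM$ with
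$e_{n+i}=Je_i$. The {\em diagonal} of a real $(1,1)$ form $\alpha$ in this frame
is $(\alpha(e_i,Je_i))_{i\leq n}$. Schur's theorem states that the diagonal is a
convex combination of the permutations of $\lambda(\alpha)$.

The next lemma expresses the alternatives of Guan~\cite{Guan14} and
Sz\'ekelyhidi~\cite{Sz} as a single inequality. Its proof is a concavity
argument familiar from barrier constructions.

\begin{lemma}\label{sublem}
Let $\ul u$ be a $\cC$-subsolution. There are $\theta,R>0$ such that
\begin{equation}\label{subineq}
\sum f_i(\lambda)(\eta_i-\lambda_i)\geq
\theta\Big(1+\sum f_i(\lambda)\Big)-R\min_if_i(\lambda)
\end{equation}
whenever $z\in M$, $f(\lambda)=\psi(z)$, and $\eta$ is the diagonal of
$\chi_{\ul u}(z)$ in a unitary frame.
\end{lemma}

\begin{proof}
By \eqref{sub}, the monotonicity of $f$ and the compactness of $M$, there are
$\theta,R>0$ with
\[ \mu-\theta\one+R\be_j\in\Gamma,\qquad
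   f(\mu-\theta\one+R\be_j)\geq\psi(z)+\theta \]
for all $z$, all $j$ and every permutation $\mu$ of $\lambda(\chi_{\ul u}(z))$.
Concavity gives $\theta\leq\sum f_i(\mu_i-\theta-\lambda_i)+Rf_j$. Choosing $j$
with $f_j$ least, we get \eqref{subineq} with $\mu$ in place of $\eta$. The
inequality is affine in $\mu$, so Schur's theorem completes the proof.
\end{proof}

\section{The second order estimates}\label{sC}

Let $u\in C^4$ be an admissible solution. Unless otherwise stated, $C$, $C_0$
and the constants in $O(\cdot)$ depend only on $(M,\omega)$, $|\psi|_{C^2}$ and
$C_\chi$. Since $\tr U=2\sum\lambda_i>0$,
\begin{equation}\label{trace}
\tr H\geq-C\sqrt K,
\end{equation}
so it suffices to bound $H$ from above. For unit vectors $X,Y,Z$ the Ricci
identities give
\begin{equation}\label{ricci}
\begin{aligned}
\nabla_XH(Y,Z)-\nabla_YH(X,Z)&=O(\sqrt K),\\
\nabla^2_{X,X}H(Y,Y)-\nabla^2_{Y,Y}H(X,X)&=O(|H|+\sqrt K).
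\end{aligned}
\end{equation}

\subsection{The operator $\cL$}
Fix a point $z_0$ and a unitary frame $(e_a)_{a\leq 2n}$ which diagonalizes
$\chi_u(z_0)$, with eigenvalues $\lambda_i$. With $f_i=f_i(\lambda)$, define the
constants
\[ \tau=\Big(\sum f_i\Big)^{-1},\qquad m_i=m_{n+i}=\tfrac12\tau f_i,
   \qquad\text{so that }\sum_a m_a=1 . \]
For a covector or endomorphism $Z$ at $z_0$, let $|Z|$ be its operator norm and
put
\[ \|Z\|^2=\sum m_a|Ze_a|^2 . \]
Then $\sum m_a|Ze_a|\leq\|Z\|\leq|Z|$. The normalized linearized operator at
$z_0$ is
\[ \cL v=\sum m_a\nabla^2v(e_a,e_a)+dv(\beta), \]
where the vector $\beta=O(1)$ is defined by
$q(\beta)=\sum m_a\,\kappa_p[q](e_a,e_a)$ for all covectors $q$.

Let $\eta$ be the diagonal of $\chi_u(z)$ in any unitary frame $(E_a)$ at any
point $z$. Schur's theorem and the concavity of $f$ give
\[ \psi(z)\leq f(\eta)\leq\psi(z_0)+\sum f_i(\eta_i-\lambda_i). \]
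By \eqref{U}, this says that
\begin{equation}\label{Theta}
\Theta=\sum m_aU(E_a,E_a)-\tau\psi(z)\quad
\text{is least at }z=z_0,\ E_a=e_a .
\end{equation}
We shall differentiate $\Theta$ instead of the equation.

Let $\gamma$ be a unit speed geodesic with $\gamma(0)=z_0$, and let $T(t)$ be
parallel transport along $\gamma$ for the Chern connection. It preserves unitary
frames. Under our identification of tangent spaces, $T(0)=I$ and $T'(0)$,
$T''(0)$ are $O(1)$, because the two connections differ by a fixed smooth
tensor. Let $P$ be an endomorphism of $T_{z_0}M$ which is {\em skew-Hermitian},
meaning that $P^*=-P$ and $PJ=JP$. Then
\[ E_a(t)=T(t)e^{tP}e_a \]
is a unitary frame at $\gamma(t)$, and at $t=0$
\begin{equation}\label{E}
E_a'=Pe_a+O(1),\qquad E_a''=P^2e_a+O(1+|Pe_a|).
\end{equation}
Along this path, \eqref{Theta} gives $\Theta'(0)=0$ and $\Theta''(0)\geq0$.

\begin{lemma}\label{grad}
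At $z_0$ we have $\cL|\nabla u|^2\geq\|H\|^2-CK(1+\tau)$.
\end{lemma}

\begin{proof}
With $P=0$ and $\gamma'(0)=X$, the equality $\Theta'(0)=0$ reads
\begin{multline*}
\sum m_a\nabla_XH(e_a,e_a)+H(X,\beta)\\
 =\tau\,d\psi(X)-\sum m_a\big(\kappa_t(e_a,e_a)+2U(e_a,E_a')\big).
\end{multline*}
The right side is $O(\tau+\sqrt K+\|H\|)$. Taking $X$ parallel to $\nabla u$ and
using \eqref{ricci}, we obtain
\begin{align*}
\cL|\nabla u|^2&=2\|H\|^2+2\sum m_a\nabla_{e_a}H(e_a,\nabla u)+2H(\nabla u,\beta)\\
&\geq2\|H\|^2-C\sqrt K\big(\tau+\sqrt K+\|H\|\big).
\end{align*}
The lemma follows from the Cauchy-Schwarz inequality.
\end{proof}

\subsection{The terms of third and fourth order}

\begin{lemma}\label{key}
Let $h$ be a $C^2$ function with $H\leq hg$ near $z_0$, and suppose that
$H(V,V)=h(z_0)$ for a unit vector $V\in T_{z_0}M$. Let $P$ be skew-Hermitian,
and let $\Lambda$ be a number with $K\leq h(z_0)\leq\Lambda$ and
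$|P|^2\leq\Lambda$. Then at $z_0$,
\begin{equation}\label{keyineq}
\begin{aligned}
0\leq{}&\cL h+4\sum m_a\,dh(e_a)\langle V,Pe_a\rangle+2\Lambda\|P\|^2+Q\\
&+2|P|\,\|P\|\,\|H\|+C\big(\Lambda+\Lambda\|P\|+\|dh\|+\tau\big),
\end{aligned}
\end{equation}
where $Q=\sum m_a\,\kappa_{pp}[q,q](e_a,e_a)$ with $q=H(V,\cdot)$. Moreover,
\begin{equation}\label{V}
\min_am_a\leq\sum m_a\langle V,e_a\rangle^2\leq\|H\|^2/h(z_0)^2 .
\end{equation}
\end{lemma}

\begin{proof}
The vector $V$ is an eigenvector of $H$, so
$h(z_0)\langle V,e_a\rangle=\langle V,He_a\rangle$. This gives \eqref{V}. By
\eqref{trace}, $|H|\leq C\Lambda$ at $z_0$.

We use $\Theta''(0)\geq0$ with $\gamma'(0)=V$, and abbreviate
$\Lambda_a=\Lambda(1+|Pe_a|)$. All derivatives are taken at $t=0$. First,
\begin{equation}\label{one}
\begin{aligned}
\big(H(E_a,E_a)\big)''={}&\nabla^2_{V,V}H(e_a,e_a)+4\nabla_VH(e_a,E_a')\\
&+2H(E_a',E_a')+2H(e_a,E_a'').
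\end{aligned}
\end{equation}
Now exchange the roles of $V$ and $e_a$. Along the geodesic with initial
velocity $e_a$, the field $\xi(t)=V+tE_a'(0)$ satisfies
\begin{equation}\label{two}
\big(H(\xi,\xi)\big)''=\nabla^2_{e_a,e_a}H(V,V)+4\nabla_{e_a}H(V,E_a')
+2H(E_a',E_a').
\end{equation}
By \eqref{ricci}, this agrees with the first three terms of \eqref{one} up to
$O(\Lambda_a)$. The function $h|\xi|^2-H(\xi,\xi)$ is nonnegative and vanishes
at $t=0$. Hence \eqref{two} is at most
\[ (h|\xi|^2)''=\nabla^2h(e_a,e_a)+4\,dh(e_a)\langle V,E_a'\rangle+2h|E_a'|^2 . \]
Inserting \eqref{E}, we find
\begin{equation}\label{Hpart}
\begin{aligned}
\big(H(E_a,E_a)\big)''\leq{}&\nabla^2h(e_a,e_a)
 +4\,dh(e_a)\langle V,Pe_a\rangle+2\Lambda|Pe_a|^2\\
&+2|P|\,|Pe_a|\,|He_a|+C|dh(e_a)|+C\Lambda_a .
\end{aligned}
\end{equation}

It remains to treat $k(t)=\kappa(t,p(t))$, where $p(t)=du(\gamma(t))$. Extend $V$
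by parallel transport along geodesics from $z_0$. Then $h-H(V,V)$ has a minimum
at $z_0$, so $\nabla_XH(V,V)=dh(X)$ for all $X$. By \eqref{ricci},
\[ p'=H(V,\cdot),\qquad p''=\nabla_VH(V,\cdot)=dh+O(\sqrt K). \]
Thus \eqref{growth} gives $k=O(\sqrt\Lambda)$, $k'=O(\Lambda)$ and
\[ k''=\kappa_p[dh]+\kappa_{pp}[p',p']+O(\Lambda). \]
By \eqref{E}, $|E_a'|^2+|E_a''|\leq C\sqrt\Lambda\,(1+|Pe_a|)$. Therefore
$\big(k(E_a,E_a)\big)''=k''(e_a,e_a)+O(\Lambda_a)$, and
\begin{equation}\label{kpart}
\sum m_a\big(k(E_a,E_a)\big)''\leq dh(\beta)+Q+C\Lambda(1+\|P\|).
\end{equation}
Multiply \eqref{Hpart} by $m_a$, sum over $a$, and add \eqref{kpart}. The left
side is $\Theta''(0)+\tau\nabla^2\psi(V,V)\geq-C\tau$, which proves
\eqref{keyineq}.
\end{proof}

\subsection{The function $\phi$ and the rotation $P$}\label{ssP}
Assume the hypotheses of Theorem~\ref{main}. For a constant $A>0$ to be chosen,
let
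\[ w=\ul u-u-\min_M(\ul u-u),\qquad \phi=e^{Aw}\geq1 . \]
Let the function
\[ e^{\phi}\big(H(\xi,\xi)+|\nabla u|^2\big),\qquad \xi\in TM,\ |\xi|=1, \]
attain its maximum at $V\in T_{z_0}M$, and put $\Lambda=H(V,V)+|\nabla u|^2(z_0)$.
We shall choose $A$, and then $\varepsilon\in(0,\frac12]$, so that the inequality
\begin{equation}\label{large}
K+|\nabla\phi(z_0)|^2\leq\varepsilon^2\Lambda
\end{equation}
is impossible. Suppose that it holds. The function
\[ h=\Lambda e^{\phi(z_0)-\phi}-|\nabla u|^2 \]
satisfies $H\leq hg$, with equality on $V$, and
$K\leq\Lambda/2\leq h(z_0)\leq\Lambda$. Write $y=\|H\|/\sqrt\Lambda$. By
\eqref{V},
\begin{equation}\label{V2}
\min_am_a\leq\sum m_a\langle V,e_a\rangle^2\leq4y^2/\Lambda .
\end{equation}
At $z_0$ we have $dh=-\Lambda\,d\phi-2H(\nabla u,\cdot)$. So \eqref{large} and
Lemma~\ref{grad} give
\begin{equation}\label{dh}
\begin{aligned}
\|\Lambda^{-1}dh+d\phi\|&\leq2\varepsilon y,\\
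\Lambda^{-1}\cL h&\leq\|d\phi\|^2-\cL\phi-y^2+C(1+\tau).
\end{aligned}
\end{equation}

The purpose of $P$ is to cancel the term $\|d\phi\|^2$. Let $G$ be the
endomorphism given, together with its adjoint, by
\begin{align*}
GX&=\tfrac12\big(d\phi(X)\,V-d\phi(JX)\,JV\big),\\
G^*X&=\tfrac12\big(\langle V,X\rangle\nabla\phi+\langle JV,X\rangle J\nabla\phi\big).
\end{align*}
It commutes with $J$, so
\[ P=G-G^* \]
is skew-Hermitian, and $|P|\leq|\nabla\phi|\leq\varepsilon\sqrt\Lambda$. Since
$m_i=m_{n+i}$, the weighted trace of a bilinear form is unchanged when each
$e_a$ is replaced by $Je_a$. Hence
\[ 2\|G\|^2=\|d\phi\|^2,\qquad
 \sum m_a\langle Ge_a,Pe_a\rangle=\sum m_a\,d\phi(e_a)\langle V,Pe_a\rangle , \]
and $2\|G^*\|^2=|\nabla\phi|^2\sum m_a\langle V,e_a\rangle^2$. With \eqref{V2},
these identities yield
\begin{equation}\label{square}
\begin{aligned}
\|d\phi\|^2-4\sum m_a\,d\phi(e_a)\langle V,Pe_a\rangle+2\|P\|^2
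&=2\|G-P\|^2\\
&=2\|G^*\|^2\leq4\varepsilon^2y^2 .
\end{aligned}
\end{equation}
They also show that $\|P\|\leq\|d\phi\|+2\varepsilon y$.

Now divide \eqref{keyineq} by $\Lambda$. We have $Q\leq0$ by \eqref{conc}, and
$|P|\,\|H\|\leq\varepsilon y\Lambda$. Using \eqref{dh} and \eqref{square}, we
arrive at
\begin{equation}\label{upper}
\begin{aligned}
\cL\phi+y^2&\leq4\varepsilon^2y^2+10\,\varepsilon y\|P\|
 +C\big(1+\tau+\|P\|+\|d\phi\|+\varepsilon y\big)\\
&\leq C_0\big(1+\tau+\|d\phi\|\big)+C_0\,\varepsilon\big(y^2+\|d\phi\|^2\big),
\end{aligned}
\end{equation}
where $C_0>0$ is independent of $A$ and $\varepsilon$.

\subsection{Proof of Theorems~\ref{main} and \ref{GNthm}}
We continue to assume \eqref{large}. Let $\eta$ be the diagonal of
$\chi_{\ul u}(z_0)$ in the frame $(e_a)$. By \eqref{conc},
$\kappa_p[dw]\geq\kappa(z_0,d\ul u)-\kappa(z_0,du)$ as quadratic forms. So
Lemma~\ref{sublem} gives
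\[ \cL w\geq\tau\sum f_i(\eta_i-\lambda_i)\geq\theta(1+\tau)-2R\min_am_a . \]
By \eqref{V2} and \eqref{large}, $\min_a m_a\leq4\varepsilon^2y^2$. Therefore
\begin{equation}\label{lower}
\cL\phi=A\phi\,\cL w+\frac{\|d\phi\|^2}{\phi}
\geq A\theta\phi(1+\tau)+\frac{\|d\phi\|^2}{\phi}-8AR\phi\,\varepsilon^2y^2 .
\end{equation}
Fix $A=(C_0+C_0^2)/\theta$, and then $\varepsilon\in(0,\frac12]$ with
\[ 2C_0\,\varepsilon\max_M\phi\leq1,\qquad 16AR\,\varepsilon^2\max_M\phi\leq1 . \]
Combine \eqref{upper} with \eqref{lower}, and use
$C_0\|d\phi\|\leq\|d\phi\|^2/(2\phi)+C_0^2\phi/2$. All terms containing $y$ or
$\|d\phi\|$ are absorbed, and we are left with
\[ (C_0+C_0^2)\,\phi\,(1+\tau)\leq C_0(1+\tau)+\tfrac12C_0^2\phi . \]
This is false, since $\phi\geq1$ and $\tau>0$.

Thus \eqref{large} fails, and
$\Lambda\leq\varepsilon^{-2}(K+|\nabla\phi(z_0)|^2)\leq C'K$, where $C'$ has the
dependence stated in Theorem~\ref{main}. By the choice of $z_0$ and $V$, we get
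$H\leq C'e^{\max\phi}Kg$ on $M$. Together with \eqref{trace}, this proves
Theorem~\ref{main}.

Under the hypotheses of Theorem~\ref{GNthm}, $\ul u$ is a $\cC$-subsolution by
Lemma~\ref{ray}. Both $\osc_Mu$ and $C_\chi$ are bounded in terms of
$|\nabla u|_{C^0}$ and the data, and
$|\partial\bar\partial u|\leq C(|H|+|\nabla u|)$. So Theorem~\ref{GNthm} follows
from Theorem~\ref{main}. \qed

\subsection{Proof of Proposition~\ref{int}}
Here constants may depend on everything listed in the proposition.
Lemmas~\ref{grad} and \ref{key} are local and do not use \eqref{conc}. In the
setting of Lemma~\ref{key}, take $P=0$ and $\Lambda=h(z_0)$, so that
$q=\Lambda\langle V,\cdot\rangle$. Let $V_a$ be the projection of $V$ to the span
of $e_a$ and $Je_a$. Applying \eqref{mtw} to the covector dual to $V-V_a$ gives
\[ \kappa_{pp}[q,q](e_a,e_a)\leq\Lambda^2(-c_0+C|V_a|)
   \leq\Lambda^2\big(-\tfrac12c_0+C|V_a|^2\big). \]
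By \eqref{V}, $Q\leq-\frac12c_0\Lambda^2+C_*\|H\|^2$ for a fixed constant $C_*$.
Next, fix $t>0$ with $f(t\one)>\max\psi$. Concavity gives
$f(t\one)-\psi\leq\sum f_i(t-\lambda_i)\leq C\Lambda/\tau$, so $\tau\leq C\Lambda$.

Let $0\leq\rho\leq1$ be a cutoff function, compactly supported in $B_r$ and equal
to $1$ on $B_{r/2}$. Let $N$ be the maximum of
$\rho^2(H(\xi,\xi)+C_*|\nabla u|^2)$ over unit vectors $\xi$, attained at
$V\in T_{z_0}M$. We may assume $N>0$ and $\Lambda=H(V,V)\geq K$, so that
$N\leq C\rho^2\Lambda$ at $z_0$. Put $h=N\rho^{-2}-C_*|\nabla u|^2$. By
Lemma~\ref{grad},
\[ \cL h\leq C\Lambda\rho^{-2}-C_*\|H\|^2,\qquad \|dh\|\leq C\Lambda\rho^{-1}. \]
Now \eqref{keyineq} gives $\frac12c_0\Lambda^2\leq C\Lambda\rho^{-2}$. Hence
$N\leq C$, and \eqref{trace} completes the proof. \qed

\section{The equation of Gauduchon's conjecture}\label{sG}

We prove Corollary~\ref{cor}. The map $\alpha\mapsto\alpha\wedge\omega^{n-2}$ is
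a linear isomorphism from real $(1,1)$ forms to real $(n-1,n-1)$ forms. Hence
$\Phi_u=\chi_u\wedge\omega^{n-2}$ for a form $\chi(z,p)$ which is affine in $p$.
In particular, \eqref{conc} holds and $C_\chi$ is independent of $u$.

If $\chi_u$ has eigenvalues $\lambda_i$, then those of $\Phi_u$ relative to
$\omega^{n-1}$ are $\ell_i(\lambda)=\frac1{n-1}\sum_{j\neq i}\lambda_j$. So
\eqref{gaud} is equation \eqref{eq} with
\[ f=\sum\log\ell_i,\qquad \Gamma=\{\ell_1>0,\dots,\ell_n>0\},\qquad
   \psi=\varphi+b, \]
and \eqref{struct}, \eqref{nondeg} hold. We have $\Phi_u\leq\omega_0^{n-1}$ at a
maximum point of $u$ and $\Phi_u\geq\omega_0^{n-1}$ at a minimum point, so $|b|$
is bounded by the data.

Since $\Phi_0=\omega_0^{n-1}>0$, the function $\ul u=0$ is admissible. Moreover
$f(\mu+t\be_i)\to\infty$ as $t\to\infty$ for every $\mu\in\Gamma$. Thus $\ul u=0$
is a $\cC$-subsolution, with $\theta$ and $R$ uniform for bounded $b$, and
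Theorem~\ref{main} gives Corollary~\ref{cor}. \qed

\begin{thebibliography}{99}

\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck,
{\em The Dirichlet problem for nonlinear second order elliptic equations, III:
Functions of the eigenvalues of the Hessian}, Acta Math. 155 (1985), 261--301.

\bibitem{CHZ} J. Chu, L. Huang and J. Zhang,
{\em Fully non-linear elliptic equations on compact almost Hermitian manifolds},
arXiv:2109.12566.

\bibitem{CM} J. Chu and N. McCleerey,
{\em Fully non-linear degenerate elliptic equations in complex geometry},
J. Funct. Anal. 281 (2021).

\bibitem{CTW} J. Chu, V. Tosatti and B. Weinkove,
{\em The Monge-Amp\`ere equation for non-integrable almost complex structures},
J. Eur. Math. Soc. 21 (2019), 1949--1984.

\bibitem{DS} S. Dinew and M. Sroka,
{\em A priori estimates for the complex Monge-Amp\`ere equation after Krylov},
arXiv:2507.21729.

\bibitem{Guan14} B. Guan,
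{\em Second-order estimates and regularity for fully nonlinear elliptic
equations on Riemannian manifolds}, Duke Math. J. 163 (2014), 1491--1524.

\bibitem{GJ} B. Guan and H. Jiao,
{\em Second order estimates for Hessian type fully nonlinear elliptic equations
on Riemannian manifolds}, Calc. Var. PDE 54 (2015), 2693--2712.

\bibitem{GN} B. Guan and X. Nie,
{\em Second order estimates for fully nonlinear elliptic equations with gradient
terms on Hermitian manifolds}, arXiv:2108.03308.

\bibitem{GS} B. Guo and J. Song,
{\em Stability and gradient estimates for fully nonlinear elliptic equations on
Hermitian manifolds}, arXiv:2609.39726.

\bibitem{HMW} Z. Hou, X.-N. Ma and D. Wu,
{\em A second order estimate for complex Hessian equations on a compact K\"ahler
manifold}, Math. Res. Lett. 17 (2010), 547--561.

\bibitem{HZ} L. Huang and J. Zhang,
{\em Fully nonlinear elliptic equations with gradient terms on compact almost
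Hermitian manifolds}, arXiv:2112.02919.

\bibitem{HZZ} L. Huang, J. Zhang and X. Zhang,
{\em A second-order estimate linear in the gradient for complex Hessian
equations}, arXiv:2611.11176.

\bibitem{ITW} N. Ivochkina, N. S. Trudinger and X.-J. Wang,
{\em The Dirichlet problem for degenerate Hessian equations},
Comm. PDE 29 (2004), 219--235.

\bibitem{Kr90} N. V. Krylov,
{\em Smoothness of the payoff function for a controllable diffusion process in a
domain}, Math. USSR-Izv. 34 (1990), 65--95.

\bibitem{Kr04} N. V. Krylov,
{\em Quasiderivatives and interior smoothness of harmonic functions associated
with degenerate diffusion processes}, Electron. J. Probab. 9 (2004), 615--633.

\bibitem{MTW} X.-N. Ma, N. S. Trudinger and X.-J. Wang,
{\em Regularity of potential functions of the optimal transportation problem},
Arch. Ration. Mech. Anal. 177 (2005), 151--183.

\bibitem{Sz} G. Sz\'ekelyhidi,
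{\em Fully non-linear elliptic equations on compact Hermitian manifolds},
J. Differential Geom. 109 (2018), 337--378.

\bibitem{STW} G. Sz\'ekelyhidi, V. Tosatti and B. Weinkove,
{\em Gauduchon metrics with prescribed volume form},
Acta Math. 219 (2017), 181--211.

\bibitem{TW19} V. Tosatti and B. Weinkove,
{\em Hermitian metrics, $(n-1,n-1)$ forms and Monge-Amp\`ere equations},
J. Reine Angew. Math. 755 (2019), 67--101.

\bibitem{TW21} V. Tosatti and B. Weinkove,
{\em The complex Monge-Amp\`ere equation with a gradient term},
Pure Appl. Math. Q. 17 (2021), 1005--1024.

\end{thebibliography}

\end{document}
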